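\documentclass{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\s}{\mathbf{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathsf{N}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$\s$-Eulerian polynomials of series-parallel lattices]{The $\s$-Eulerian polynomials of series-parallel lattices without heavy pentagons have only real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A labeled poset $P$ with positive integer weights $\s$ has an $\s$-Eulerian polynomial, the $h^*$-polynomial of its lecture hall order polytope. Savage and Visontai proved that it is real-rooted when $P$ is a chain, and Jochemko and Menon recently extended this to rooted trees.

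We prove real-rootedness whenever $P$ is the proper part of a series-parallel lattice, for every labeling, under one restriction on the weights along the pentagons of $P$. The restriction is vacuous when $P$ has no pentagon, and also when $\s=1$. Conversely, every poset that is not series-parallel yields nonreal roots once its elements are replaced by suitable chains.

Two classifications follow. A poset with acyclic Hasse diagram gives real roots for all such replacements and all weights if and only if it is series-parallel. The proper part of a lattice satisfies the Neggers--Stanley conjecture for all such replacements and all labelings if and only if it is series-parallel.
\end{abstract}

\maketitle

\section{Introduction}

Let $(P,\prec)$ be a finite nonempty poset with an injective \emph{labeling} $\omega\colon P\to\ZZ$ and positive integer \emph{weights} $\s=(s_p)_{p\in P}$. For $m\ge0$, let $i(P,\s,m)$ count the maps $\lambda\colon P\to\ZZ$ with $0\le\lambda_p/s_p\le m$ such that
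\[
\frac{\lambda_p}{s_p}\le\frac{\lambda_q}{s_q}\quad\text{whenever }p\prec q,\ \text{with strict inequality if }\omega(p)>\omega(q).
\]
Following Br\"and\'en and Leander \cite{BL}, define the \emph{$\s$-Eulerian polynomial} of $P$ by
\[
\sum_{m\ge0}i(P,\s,m)\,x^m=\frac{E_P^{(\s)}(x)}{(1-x)^{|P|+1}}.
\]
The labeling is \emph{natural} if it is order-preserving. Then $E_P^{(\s)}$ is the $h^*$-polynomial of a lattice polytope, the \emph{lecture hall order polytope}. When all weights are $1$ we write $A_P$ for $E_P^{(\s)}$. This polynomial counts the linear extensions of $P$ by descents.

For a naturally labeled chain, $E_P^{(\s)}$ counts $\s$-inversion sequences by ascents \cite{SS}, and the main theorem of Savage and Visontai \cite{SV} says that it has only real roots. Br\"and\'en and Leander asked for which pairs $(P,\s)$ this remains true. They proved it for ordinal sums of antichains with $\s$ constant on each antichain \cite[Section~5]{BL}. The closest result to ours is that of Jochemko and Menon \cite{JM}, who proved it for rooted forests and their duals, with arbitrary labels and weights. For $\s=1$ the statement is the Neggers--Stanley conjecture. It is false in general \cite{BrCounter,Stem}. Wagner \cite{WaEnum} proved it for series-parallel posets labeled so that, in each ordinal sum, all labels of one summand are smaller than all labels of the other (see \cite[Section~3]{BrOp}).

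Let $\N$ be the poset on $\{a,b,c,d\}$ whose only relations are $a\prec b$, $c\prec b$ and $c\prec d$. A poset is \emph{series-parallel} if it is built from points by disjoint unions $\sqcup$ and ordinal sums $\oplus$. Equivalently, it has no induced copy of $\N$ \cite{VTL}. We write $\widehat P$ for $P$ with a new bottom $\hat0$ and a new top $\hat1$. A \emph{pentagon} of $P$ consists of five elements of $P$ with
\[
\alpha\prec p\prec q\prec\beta,\qquad \alpha\prec e\prec\beta,\qquad e\text{ incomparable to $p$ and to $q$}.
\]
It may not use $\hat0$ or $\hat1$. We call it \emph{heavy} if $s_\alpha>1$, $s_\beta>1$ and $s_ps_q>1$.

\begin{thm}\label{thm:main}
Let $\widehat P$ be a series-parallel lattice. For every labeling of $P$, and all weights $\s$ for which $P$ has no heavy pentagon, $E_P^{(\s)}(x)$ has only real roots.
\end{thm}

Call $P$ a \emph{forest} if its Hasse diagram has no cycle as an undirected graph; no root is required. Theorem~\ref{thm:main} applies to every $\N$-free forest with every $\s$, so it contains the theorems of \cite{SV} and \cite{JM}. It also applies with every $\s$ to posets with many cycles, such as a chain with antichains inserted between consecutive elements. With $\s=1$ it applies to all labelings of all series-parallel lattices.

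In a forest, the elements may also be replaced by whole posets. Given nonempty posets $Q_p$ for $p\in P$, the \emph{lexicographic sum} $P[Q]$ is their disjoint union, with all of $Q_p$ placed below all of $Q_q$ whenever $p\prec q$.

\begin{thm}\label{thm:lex}
Let $P$ be an $\N$-free forest with any weights $\s$, and let $Q_p$, $p\in P$, be naturally labeled posets such that each $A_{Q_p}$ has only real roots. Label $P[Q]$ naturally and give the elements of $Q_p$ the weight $s_p$. Then $E_{P[Q]}^{(\s)}(x)$ has only real roots.
\end{thm}

A \emph{stretching} of $P$ is a lexicographic sum $P[Q]$ in which every $Q_p$ is a chain. The next theorem shows that $\N$ must be excluded.

\begin{thm}\label{thm:converse}
Let $P$ be any poset with an induced copy of $\N$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Some naturally labeled stretching $P'$ of $P$ has weights $\s$ for which $E_{P'}^{(\s)}$ has a nonreal root.
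\item Some stretching $P'$ of $P$ has a labeling for which $A_{P'}$ has a nonreal root.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:lex} are proved in Section~\ref{sec:main}. The arguments of \cite{SV,BL,JM} refine the polynomial at one end of the poset and obtain an interlacing sequence. We refine it at both ends and obtain a matrix. The main step is a determinantal inequality for Hadamard products, which lets an interlacing sequence pass through a disjoint union in the middle of the poset.

Section~\ref{sec:converse} proves Theorem~\ref{thm:converse}. Section~\ref{sec:applications} derives the two classifications, and Section~\ref{sec:geometry} treats weighted lattice point counts in lecture hall simplices. We have not been able to decide whether the hypothesis on pentagons can be dropped; see Question~\ref{q:open}.

\section{The main result}\label{sec:main}

We treat Theorems~\ref{thm:main} and~\ref{thm:lex} together. Throughout this section each $p\in P$ carries a nonempty, naturally labeled poset $Q_p$ with $A_{Q_p}$ real-rooted. For Theorem~\ref{thm:main}, every $Q_p$ is a point.

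\subsection{A recurrence for a two-sided refinement}

Fix a map $\col\colon\ZZ\to P$ of period $L=\sum_p s_p$ which takes the value $p$ exactly $s_p$ times per period. We call $\col(t)$ the \emph{color} of the \emph{position} $t$.

For a nonempty subposet $S\subseteq P$, let $\Omega_S(a,b)$ count the weakly order-preserving maps from $S[Q]$ to $\{t\in\ZZ: a<t\le b\}$ that send each $Q_p$ to positions of color $p$. Let $\Omega_\emptyset(a,b)$ be $1$ if $a\le b$ and $0$ otherwise. With $n(S)=|S[Q]|$, put
\[
F_S(a,b)=(1-x)^{n(S)+1}\sum_{m\in\ZZ}\Omega_S(a,b+mL)\,x^m .
\]
The matrix $F=F_S$ satisfies
\begin{equation}\label{eq:period}
F(a+L,b)=xF(a,b)=F(a,b-L),
\end{equation}
and $F_\emptyset(a,b)=x^{\lceil (a-b)/L\rceil}$.

To recover the $\s$-Eulerian polynomial, order the pairs $(j/s_p,\omega(p))$, for $j\in\ZZ$ and $p\in P$, lexicographically, and give each pair its color $p$. Number the pairs by consecutive integers so that those with first coordinate $0$ receive $1,\dots,|P|$. For $p\prec q$, the condition on $\lambda_p$ and $\lambda_q$ says exactly that $(\lambda_p/s_p,\omega(p))$ precedes $(\lambda_q/s_q,\omega(q))$. Hence, for this coloring,
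\begin{equation}\label{eq:recover}
F_P(0,|P|)=E_P^{(\s)}\quad\text{in Theorem~\ref{thm:main}},\qquad
F_P(0,|P|)=E_{P[Q]}^{(\s)}\quad\text{in Theorem~\ref{thm:lex}}.
\end{equation}

We allow arbitrary colorings in order to have a symmetry. Reversing the orders of $P$ and of all $Q_p$, and replacing $\col(t)$ by $\col(1-t)$, changes $F_S(a,b)$ to $F_S(-b,-a)$ and leaves each $A_{Q_p}$ unchanged. We call this \emph{duality}.

\begin{lem}\label{lem:degree}
Each $F_S(a,b)$ is a nonzero Laurent polynomial with nonnegative coefficients. If $S\ne\emptyset$ and $0\le b-a\le L$, it is a polynomial of degree at most $n(S)$.
\end{lem}

\begin{proof}
We may assume $n=n(S)\ge1$. Given a map counted by $\Omega_S(a,b+mL)$, list the elements of $S[Q]$ by increasing position, breaking ties by a fixed natural labeling. Fix the resulting linear extension and the residues of the positions modulo $L$. The remaining conditions are $a<t_1\le\dots\le t_n\le b+mL$, with certain prescribed inequalities strict.

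Without the upper bound there is a least solution $(t_i^0)$, and $a<t_n^0\le a+nL$. The general solution is $t_i=t_i^0+k_iL$ with $0\le k_1\le\dots\le k_n$. These maps therefore contribute $x^d$ to $F_S(a,b)$, where $d=\lceil(t_n^0-b)/L\rceil$. If $0\le b-a\le L$, then $0\le d\le n$.
\end{proof}

For polynomials $f,g$ of degrees at most $n,n'$, let $(f\circ g)/(1-x)^{n+n'+1}$ be the Hadamard (coefficientwise) product of $f/(1-x)^{n+1}$ and $g/(1-x)^{n'+1}$. The bounds $n,n'$ will be clear from the context. If $S=S_1\sqcup S_2$ with both parts nonempty, then $\Omega_S=\Omega_{S_1}\Omega_{S_2}$, so
\begin{equation}\label{eq:parallel}
F_S(a,b)=F_{S_1}(a,b)\circ F_{S_2}(a,b)\qquad\text{for }0\le b-a\le L .
\end{equation}

A \emph{cut element} of $S$ is an element $r$ comparable to all of $S$. Then $S=S_1\oplus r\oplus S_2$, where $S_1$ and $S_2$ may be empty. Let $(t_j)_{j\in\ZZ}$ list the positions of color $r$ in increasing order. On sequences supported on these positions, define $(Zv)(t_j)=v(t_{j-1})$. Given a sequence $u$ with $u(t-L)=xu(t)$, let $v(t_j)=u(t_j-1)$ and $v=0$ elsewhere, and put
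\[
T_ru=A_{Q_r}(Z)\,(1+Z+\dots+Z^{s_r-1})^{|Q_r|-1}\,v .
\]
If $Q_r$ is a point, then $T_ru=v$.

\begin{lem}\label{lem:series}
Let $S=S_1\oplus r\oplus S_2$, and let $u(t)=F_{S_1}(a,t)$. Then
\begin{equation}\label{eq:series}
F_S(a,b)=\sum_{t\bmod L}(T_ru)(t)\,F_{S_2}(t,b).
\end{equation}
In particular, if $s_r=1$ and $\col(t)=r$, then
\begin{equation}\label{eq:rankone}
F_S(a,b)=A_{Q_r}(x)\,F_{S_1}(a,t-1)\,F_{S_2}(t,b).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa_l$ count the weakly order-preserving maps $Q_r\to\ZZ$ with minimum $0$ and maximum $l$. There are $\sum_{l\le m}(m-l+1)\kappa_l$ weakly order-preserving maps $Q_r\to\{0,\dots,m\}$, so $\sum_l\kappa_lz^l=A_{Q_r}(z)/(1-z)^{|Q_r|-1}$. Sorting by the first and last positions used by $Q_r$ gives
\[
\Omega_S(a,b)=\sum_{j\in\ZZ}\sum_{l\ge0}\Omega_{S_1}(a,t_{j-l}-1)\,\kappa_l\,\Omega_{S_2}(t_j,b).
\]
Pass to generating functions and group the indices $j$ modulo $s_r$. Since $Z^{s_r}$ acts as multiplication by $x$, we have $(1-Z)^{-1}=(1+Z+\dots+Z^{s_r-1})/(1-x)$. This gives \eqref{eq:series}. For $s_r=1$ the sum has one nonzero term and $Z=x$.
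\end{proof}

\subsection{Matrices that preserve interlacing}

Let $\R$ be the set of nonzero Laurent polynomials with nonnegative coefficients and only real roots. For $f\in\R$ and $\xi<0$, let $\nu_f(\xi)$ be the order of $f$ at $0$ plus the number of its roots in $(\xi,0)$, counted with multiplicity. If $f(\xi)\ne0$, then $f(\xi)$ has sign $(-1)^{\nu_f(\xi)}$. We say that $f$ \emph{interlaces} $g$, and write $f\ll g$, if $\nu_g-\nu_f$ takes only the values $0$ and $1$. For polynomials this is the notion used in \cite{SV}. By convention, $0\ll f$ and $f\ll0$ for all $f\in\R\cup\{0\}$.

A sequence $(u(t))_{t\in\ZZ}$ in $\R\cup\{0\}$ is \emph{falling} if
\[
u(t-L)=xu(t)\quad\text{for all }t,\qquad u(t')\ll u(t)\quad\text{for }t\le t'\le t+L .
\]
A sequence $w$ is \emph{rising} if $t\mapsto w(-t)$ is falling.

Let $\HH$ be the open upper half-plane. For $x\in\HH$ and $f=cx^k\prod_i(x+\rho_i)\in\R$, put $\Arg f=k\arg x+\sum_i\arg(x+\rho_i)$. As $\rho$ runs from $0$ to $\infty$, $\arg(x+\rho)$ decreases from $\arg x$ to $0$. So for $f,g\in\R$,
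\begin{equation}\label{eq:arg}
f\ll g\quad\Longrightarrow\quad 0\le\Arg g-\Arg f\le\arg x .
\end{equation}

The facts in the next lemma are known.

\begin{lem}\label{lem:basic}
Let $f,g\in\R$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $f\ll g$ if and only if $f+cg$ and $xf+cg$ lie in $\R$ for all $c>0$.
\item The sets $\{h: f\ll h\}$ and $\{h:h\ll f\}$ are convex cones.
\item A sequence in $\R$ with $u(t-L)=xu(t)$ and $u(t+1)\ll u(t)$ for all $t$ is falling.
\item If $u$ is falling and $w$ is rising, then $\sum_{t\bmod L}u(t)w(t)\in\R\cup\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is due to Wagner; see \cite[Lemma~2.5]{SV}. For (b), see \cite[Section~3]{WaHad}. In (c), $\nu_{u(t)}(\xi)$ is weakly decreasing in $t$ and drops by exactly $1$ over a period. Part (d) is \cite[Lemma~7.8.3]{BrSurvey}. Indeed, by \eqref{eq:arg}, at a point $x\in\HH$ the values of $\Arg$ of any two nonzero terms differ by at most $\arg x<\pi$, so the terms cannot cancel.
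\end{proof}

For a matrix $F$ satisfying \eqref{eq:period}, put
\[
(uF)(b)=\sum_{a\bmod L}u(a)F(a,b),\qquad (Fw)(a)=\sum_{b\bmod L}F(a,b)w(b).
\]
We call $F$ \emph{preserving} if $uF$ is falling for all falling $u$, and $Fw$ is rising for all rising $w$. Br\"and\'en characterized the matrices that preserve interlacing through their $2\times2$ submatrices \cite[Theorem~7.8.5]{BrSurvey}. We need a variant that tests only adjacent minors, because \eqref{eq:parallel} holds only on a band.

\begin{lem}\label{lem:criterion}
Let $F$ satisfy \eqref{eq:period} and have entries in $\R$, falling rows and rising columns. Suppose that for all $a,b$,
\[
\Delta(a,b):=F(a,b)F(a+1,b+1)-F(a,b+1)F(a+1,b)\ge0\qquad\text{for }x<0 .
\]
Then $F$ is preserving.
\end{lem}

\begin{proof}
Fix $b$, and let $z=c$ or $z=cx$ with $c>0$. We claim that the sequence $w(a)=F(a,b)+zF(a,b+1)$ is rising. Write
\begin{equation}\label{eq:ABCD}
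\begin{pmatrix}A&B\\C&D\end{pmatrix}=
\begin{pmatrix}F(a,b)&F(a,b+1)\\F(a+1,b)&F(a+1,b+1)\end{pmatrix}.
\end{equation}
We have $B\ll D$, and Lemma~\ref{lem:basic}(b) gives $B\ll A+zB$ and $D\ll C+zD$. Evaluate at a point $\xi<0$ where none of these vanishes. Then
\[
\nu_{C+zD}-\nu_{A+zB}=(\nu_{C+zD}-\nu_D)+(\nu_D-\nu_B)-(\nu_{A+zB}-\nu_B).
\]
Each bracket is $0$ or $1$, and it is $1$ exactly when the corresponding ratio is negative. If the total were $-1$, we would have $BD>0$ and $A/B<-z<C/D$. If it were $2$, we would have $BD<0$ and $C/D<-z<A/B$. In both cases $\Delta=BD(A/B-C/D)<0$, contrary to the hypothesis. Hence $w(a)\ll w(a+1)$, and the claim follows from Lemma~\ref{lem:basic}(c).

Now let $u\ne0$ be falling and $v=uF$. By Lemma~\ref{lem:basic}(d), all of $v(b)$, $v(b)+cv(b+1)$ and $v(b)+cxv(b+1)$ lie in $\R$. Parts (a) and (c) of that lemma show that $v$ is falling. The matrix $F(-b,-a)$ satisfies the same hypotheses, which gives the statement for rising sequences.
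\end{proof}

The first assertion of the next lemma is a form of \cite[Theorem~2.3]{SV}.

\begin{lem}\label{lem:T}
The matrix $F_\emptyset$ has falling rows and rising columns, and it is preserving. Each $T_r$ maps falling sequences to falling sequences.
\end{lem}

\begin{proof}
The statement on rows and columns is clear. The adjacent minors of $F_\emptyset$ have the form $x^{2k}(1-x^e)$ with $e\in\{-1,0,1\}$, so Lemma~\ref{lem:criterion} applies.

Shifting the index, or replacing a periodic set of entries by $0$, keeps a sequence falling. Let $v$ be falling and supported on the positions $t_j$. Then $(1+Z+\dots+Z^{s_r-1})v$ is the restriction of $vF_\emptyset$ to these positions, so it is falling. Next, $A_{Q_r}(Z)$ is a product of factors $1+\rho Z$ with $\rho>0$. The entries of $(1+\rho Z)v$ lie in $\R\cup\{0\}$ by Lemma~\ref{lem:basic}(a). For $i<j<i+s_r$, each of $v(t_j),v(t_{j-1})$ interlaces each of $v(t_i),v(t_{i-1})$. So $(1+\rho Z)v$ is falling by Lemma~\ref{lem:basic}(b).
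\end{proof}

\subsection{Hadamard products}

Let $\R_n$ be the set of polynomials in $\R$ of degree at most $n$. For $f$ of degree at most $n$, put $\tilde f(y)=(1+y)^nf(y/(1+y))$. On $\R_n$ this substitution respects interlacing and produces polynomials with all roots in $[-1,0]$. Wagner \cite{WaHad} showed that it turns $\circ$ into the \emph{diamond product}:
\begin{equation}\label{eq:diamond}
\widetilde{f\circ g}(y)=\sum_{k\ge0}\frac{\tilde f^{(k)}(y)}{k!}\,\frac{\tilde g^{(k)}(y)}{k!}\,y^k(1+y)^k .
\end{equation}
We use the following theorem of Wagner \cite[Theorem~0.3]{WaHad} and Br\"and\'en \cite[Theorem~12]{BrOp}; see \cite[Section~2.2]{JM} for this formulation.

\begin{lem}\label{lem:wagner}
If $f,f'\in\R_n$ and $g\in\R_{n'}$, then $f\circ g\in\R_{n+n'}$, and $f\ll f'$ implies $f\circ g\ll f'\circ g$.
\end{lem}

Here and below, a prime never denotes a derivative. The next lemma supplies the minors needed in Lemma~\ref{lem:criterion}. Its proof is in the spirit of the classical composition theorems of Malo and Schur.

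\begin{lem}\label{lem:minor}
The following inequalities hold for $x<0$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $f\ll f'$ in $\R_n$ and $g\ll g'$ in $\R_{n'}$, then
\[(f\circ g')(f'\circ g)\ge(f\circ g)(f'\circ g').\]
\item If $u\ll u'$ and $w\ll w'$ in $\R$, the products $uw,uw',u'w,u'w'$ lie in $\R_n$, and $g\in\R_{n'}$, then
\[\bigl((uw')\circ g\bigr)\bigl((u'w)\circ g\bigr)\ge\bigl((uw)\circ g\bigr)\bigl((u'w')\circ g\bigr).\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\varphi=\sum\varphi_kz^k$ and $\psi=\sum\psi_kz^k$ are complex polynomials with no roots in the closed upper half-plane, and that $c>0$. We first show that
\begin{equation}\label{eq:grace}
\sum_k(-c)^k\varphi_k\psi_k\ne0 .
\end{equation}
Let $d=\deg\psi$. The polynomial $z^d\varphi(z)\psi(-c/z)$ has degree $d+\deg\varphi$, and all its roots lie in the open lower half-plane. By the Gauss--Lucas theorem, its $d$th derivative does not vanish at $0$. Its coefficient of $z^d$ is the sum in \eqref{eq:grace}.

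Fix $\xi<0$, and put $\eta=\xi/(1-\xi)\in(-1,0)$ and $c=-\eta(1+\eta)>0$. For complex polynomials $h_1,h_2$ of degrees at most $n,n'$, and $\varepsilon\ge0$, define the bilinear form
\[
\langle h_1,h_2\rangle_\varepsilon=(1-\xi)^{n+n'}\sum_k(-c)^k\,
\frac{\tilde h_1^{(k)}(\eta+i\varepsilon)}{k!}\,\frac{\tilde h_2^{(k)}(\eta+i\varepsilon)}{k!}.
\]
By \eqref{eq:diamond}, $\langle h_1,h_2\rangle_0=(h_1\circ h_2)(\xi)$. If $h_1$ and $h_2$ have no roots in $\HH$, then neither do $\tilde h_1$ and $\tilde h_2$, and \eqref{eq:grace} gives $\langle h_1,h_2\rangle_\varepsilon\ne0$ for $\varepsilon>0$. In cases (a) and (b), respectively, let $\Phi_\varepsilon(\sigma,\tau)$ be
\[
\langle f'+\sigma f,\ g'+\tau g\rangle_\varepsilon
\qquad\text{and}\qquad
\langle (u'+\sigma u)(w'+\tau w),\ g\rangle_\varepsilon .
\]
By \eqref{eq:arg}, $\im(f'/f)\ge0$ on $\HH$, so $f'+\sigma f$ has no roots in $\HH$ when $\sigma\in\HH$. The same holds for the other three pairs. Thus $\Phi_\varepsilon$ has no zeros in $\HH^2$ for $\varepsilon>0$. By Hurwitz's theorem, $\Phi_0$ is identically zero or has no zeros in $\HH^2$.

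Write $\Phi_0=C+A\sigma+D\tau+B\sigma\tau$. The coefficients are real, and the inequality to be proved is $AD\ge BC$. If $AD<BC$, then $\Phi_0$ is not identically zero and vanishes at $\sigma=i$, $\tau=-(C+iA)/(D+iB)$. Since $\im\tau=(BC-AD)/(B^2+D^2)>0$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:lex}}

Assume that $\widehat P$ is a series-parallel lattice, and set $s_{\hat0}=s_{\hat1}=1$. We define certain triples $(\alpha,S,\beta)$, called \emph{pieces}, recursively.
\begin{itemize}
\item $(\hat0,P,\hat1)$ is a piece.
\item If $(\alpha,S_1\sqcup S_2,\beta)$ is a piece with $S_1,S_2\ne\emptyset$, so are $(\alpha,S_1,\beta)$ and $(\alpha,S_2,\beta)$.
\item If $(\alpha,S_1\oplus r\oplus S_2,\beta)$ is a piece, so are $(\alpha,S_1,r)$ and $(r,S_2,\beta)$.
\end{itemize}
In a piece, all of $S$ lies strictly between $\alpha$ and $\beta$. Moreover $\widehat S$ is a series-parallel lattice, since the two steps pass to sublattices and to intervals.

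If $S$ is nonempty and connected, then it has a cut element. This is clear for $|S|=1$. Otherwise $S=S'\oplus S''$ with both summands nonempty, and the join of $S'$ in $\widehat S$ is a cut element.

Both theorems follow from a statement about all pieces.

\begin{thm}\label{thm:pieces}
Let $\widehat P$ be a series-parallel lattice, and assume:
\begin{enumerate}[label=\emph{(H)}]
\item If $(\alpha,S,\beta)$ is a piece with $S$ disconnected and $s_\alpha,s_\beta>1$, then each component of $S$ either is a single element $p$ with $|Q_p|=1$, or has at least two elements and a cut element of weight $1$.
\end{enumerate}
Then for every piece $(\alpha,S,\beta)$:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item the entries of $F_S$ lie in $\R$;
\item if $s_\beta>1$, the rows of $F_S$ are falling;
\item if $s_\alpha>1$, the columns of $F_S$ are rising;
\item if $s_\alpha,s_\beta>1$, then $F_S$ is preserving.
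\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|S|$, for all posets and colorings at once. The hypotheses are invariant under duality, which exchanges (2) with (3) and exchanges the two halves of (4). The case $S=\emptyset$ is Lemma~\ref{lem:T}.

\smallskip
\emph{Case 1: $S=S_1\oplus r\oplus S_2$ with $s_r=1$.} Statements (1), (2) and (3) follow from \eqref{eq:rankone} and induction. All $2\times2$ minors of $F_S$ vanish, so Lemma~\ref{lem:criterion} gives (4).

\smallskip
\emph{Case 2: $S=S_1\oplus r\oplus S_2$ with $s_r>1$.} By induction, $F_{S_1}$ has falling rows and $F_{S_2}$ has rising columns. So (1) follows from \eqref{eq:series}, Lemma~\ref{lem:T} and Lemma~\ref{lem:basic}(d). If $s_\beta>1$, then $F_{S_2}$ is preserving, and \eqref{eq:series} gives (2). If also $s_\alpha>1$, then $F_{S_1}$ is preserving as well, so $uF_S=\bigl(T_r(uF_{S_1})\bigr)F_{S_2}$ is falling whenever $u$ is. Duality gives the rest.

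\smallskip
\emph{Case 3: $S=S_1\sqcup S_2$ with both parts nonempty.} Statement (1) follows from \eqref{eq:period}, \eqref{eq:parallel} and Lemma~\ref{lem:wagner}. For (2) we argue as Jochemko and Menon \cite{JM} do for trees. Let $a\le b<a+L$. Replacing $b$ by $b+1$ changes at most one factor in \eqref{eq:parallel}, since $\col(b+1)$ lies in at most one of $S_1,S_2$. Hence $F_S(a,b+1)\ll F_S(a,b)$ by induction and Lemma~\ref{lem:wagner}. Now \eqref{eq:period} and Lemma~\ref{lem:basic}(c) give (2), and duality gives (3).

For (4), let $s_\alpha,s_\beta>1$. By Lemma~\ref{lem:criterion} it suffices to show $\Delta=AD-BC\ge0$ for $x<0$, in the notation \eqref{eq:ABCD} with $F=F_S$. Let $p=\col(a+1)$ and $q=\col(b+1)$. If $p$ is not a minimal element of $S$, then no map counted in row $a$ uses the position $a+1$. Rows $a$ and $a+1$ are then equal, and $\Delta=0$. Likewise $\Delta=0$ if $q$ is not a maximal element of $S$. So assume that $p$ is minimal and $q$ is maximal in $S$.

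Suppose first that $p=q$. Then $\{p\}$ is a component of $S$, and $|Q_p|=1$ by (H). Replacing $a$ by $a+1$, or $b$ by $b+1$, does not change $\Omega_{S\setminus p}(a,b+mL)$. When this number is nonzero, the first replacement removes one possible position for $p$, and the second adds one. With $H=(1-x)F_{S\setminus p}(a,b)$ we get
\[
A=D=C+H,\qquad B=C+2H,\qquad \Delta=H^2\ge0 .
\]

Now suppose that $p\ne q$, so that $a\not\equiv b\pmod L$. Shifting $b$ by $L$ multiplies $\Delta$ by $x^{\pm2}$, so we may assume $1\le b-a\le L-1$. Then Lemma~\ref{lem:degree} and \eqref{eq:parallel} apply to all four entries. Let $K$ be the component of $S$ containing $p$, and let $K'=S\setminus K$.

If $q\in K'$, put
\[
f=F_K(a,b),\quad f'=F_K(a+1,b),\quad g=F_{K'}(a,b+1),\quad g'=F_{K'}(a,b).
\]
By induction $f\ll f'$ and $g\ll g'$. Columns $b$ and $b+1$ of $F_K$ are equal, as are rows $a$ and $a+1$ of $F_{K'}$. Therefore
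\[
A=f\circ g',\quad B=f\circ g,\quad C=f'\circ g',\quad D=f'\circ g,
\]
and $\Delta\ge0$ by Lemma~\ref{lem:minor}(a).

If $q\in K$, then $|K|\ge2$, and (H) gives $K=K_1\oplus r\oplus K_2$ with $s_r=1$. Choose $t$ of color $r$, and put $g=F_{K'}(a,b)$ and
\begin{align*}
u&=A_{Q_r}F_{K_1}(a,t-1),& w&=F_{K_2}(t,b+1),\\
u'&=A_{Q_r}F_{K_1}(a+1,t-1),& w'&=F_{K_2}(t,b).
\end{align*}
Induction, applied to the pieces $(\alpha,K_1,r)$ and $(r,K_2,\beta)$, gives $u\ll u'$ and $w\ll w'$. All four relevant entries of $F_{K'}$ equal $g$. By \eqref{eq:rankone},
\[
A=(uw')\circ g,\quad B=(uw)\circ g,\quad C=(u'w')\circ g,\quad D=(u'w)\circ g,
\]
and $\Delta\ge0$ by Lemma~\ref{lem:minor}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:recover} it suffices to verify (H), with every $Q_p$ a point. Let $(\alpha,S,\beta)$ be as in (H), so that $\alpha,\beta\in P$. Let $K$ be a component of $S$ with at least two elements. Choose a cut element $r$ of $K$, another element $r'\in K$, and $e\in S\setminus K$. Then $\alpha,r,r',e,\beta$ form a pentagon. It is not heavy, so $s_r=1$.
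\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
We first check that $\widehat P$ is a lattice for every forest $P$. Let $r\in P$ be a minimal upper bound of $p,q\in P$. Saturated chains from $p$ to $r$ and from $q$ to $r$ meet only in $r$. Together they form the unique path from $p$ to $q$ in the Hasse diagram, and $r$ is its largest element. Hence $r$ is unique, so joins exist in $\widehat P$.

A piece $(\alpha,S,\beta)$ with $S$ disconnected and $\alpha,\beta\in P$ would give two saturated chains from $\alpha$ to $\beta$. So (H) is vacuous for a forest, and the theorem follows from Theorem~\ref{thm:pieces} and \eqref{eq:recover}.
\end{proof}

\section{A converse}\label{sec:converse}

Br\"and\'en \cite{BrCounter} disproved the Neggers--Stanley conjecture with labeled stretchings of $\N$, by passing to a limit given by a Bessel function. We use the same limit. The additional work is to control the other elements of $P$, and to imitate strict inequalities by large weights.

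A sequence is a \emph{P\'olya frequency sequence}, or \emph{PF}, if all minors of its Toeplitz matrix are nonnegative. This property is kept under pointwise limits, deletion of initial zeros, and multiplication of the $m$th term by $C\rho^m$ with $C,\rho>0$. We need two consequences of the classification in \cite{AESW}. If $h\in\R$ is a polynomial and $k\ge0$, then the coefficients of $h(x)/(1-x)^k$ form a PF sequence. If a nonzero PF sequence has an entire generating function, then all zeros of that function are real and nonpositive.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $a\prec b\succ c\prec d$ be an induced $\N$, and put $n=|P|$ and $j=2n$. Replace $c$ by a chain $c_1\prec\dots\prec c_j$, replace $b$ by a chain $b_j\prec\dots\prec b_1$, and replace each of $a$ and $d$ by a chain of $M$ elements. Let $R$ be the subposet outside the last two chains. It does not depend on $M$.

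Let $f\colon R\to\{0,\dots,m\}$ be weakly order-preserving. Below, an empty maximum is $0$ and an empty minimum is $m$. Set $f(c_0)=\max_{z\prec c_1}f(z)$ and $f(b_0)=\min_{z\succ b_1}f(z)$, and define the \emph{gaps}
\[
\gamma_i=f(c_i)-f(c_{i-1}),\qquad \delta_i=f(b_{i-1})-f(b_i)\qquad(1\le i\le j).
\]
Let $\ell_a=\min_{z\succ a}f(z)-\max_{z\prec a}f(z)$, and define $\ell_d$ in the same way. Since $a$ and $d$ are incomparable, $f$ has $\binom{M+\ell_a}{\ell_a}\binom{M+\ell_d}{\ell_d}$ extensions to the two long chains. We consider
\[
W_M(m)=\sum_f v(f)\binom{M+\ell_a}{\ell_a}\binom{M+\ell_d}{\ell_d}
\]
for two choices of $v$.

For (i), let $v(f)=\prod_i\gamma_i\delta_i$. Insert into the chains one new element directly below each $c_i$ and one directly above each $b_i$. Give the new elements weight $k$ and all others weight $1$, and label naturally. Given $f$, the new elements have $\prod_i(k\gamma_i+1)(k\delta_i+1)$ choices of values. So $k^{-2j}\,i(P',\s,m)\to W_M(m)$ as $k\to\infty$.

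For (ii), let $v(f)=\gamma_1\delta_1$ if all gaps are positive, and $v(f)=0$ otherwise. Insert one new element directly below $c_1$ and one directly above $b_1$. Take a natural labeling that is consecutive on each chain, and reverse it on the chains replacing $b$ and $c$. Then $i(P',1,m)=W_M(m)$.

Suppose that (i) or (ii) fails. Then the corresponding $W_M$ is a PF sequence for every $M$. In both cases $v(f)=0$ unless all gaps are positive, and $v(f)=1$ if all gaps equal $1$.

If $v(f)\ne0$, then $j\le f(c_j)\le f(b_j)\le m-j$. Thus $W_M(m)=0$ for $m<2j$, and in every nonzero term $\ell_a,\ell_d\le m-j$. For $m\ge2j$ it follows that
\[
\lim_{M\to\infty}M^{-2(m-j)}W_M(m)=\frac{w(m)}{(m-j)!^2},
\]
where $w(m)$ is the sum of $v(f)$ over the maps with $\ell_a=\ell_d=m-j$. Explicitly, $w(m)$ counts the weakly order-preserving $f$ such that
\begin{itemize}
\item $f(c_i)=i$ and $f(b_i)=m-i$ for $1\le i\le j$;
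\item $f=0$ below $a$ and below $c_1$, and $f=m$ above $d$ and above $b_1$;
\item $f\le j$ below $d$, and $f\ge m-j$ above $a$.
\end{itemize}

We claim that for $m\ge2j$, $w(m)$ agrees with a nonzero polynomial of degree at most $n-4$. Classify the maps by the sets $f^{-1}(i)$ and $f^{-1}(m-i)$ for $0\le i<j$. The possible classes do not depend on $m$. Within a class, the other elements take values in $\{j,\dots,m-j\}$. Those below $d$ must equal $j$, and those above $a$ must equal $m-j$. The rest, at most $n-4$ elements, are constrained only by the order among themselves. So each class contributes an order polynomial of degree at most $n-4$.

At least one class occurs. Assign the values prescribed in the first two conditions, give the remaining elements above $a$ the value $m-j$, and give all others the value $j$. No element lies both below one of $a,d$ and above one of $a,d$, so this map is well defined. It is order-preserving and satisfies all three conditions. This proves the claim.

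Let $\pi$ be the polynomial with $\pi(l)=w(l+j)$ for $l\ge j$. The entire function
\[
\phi(z)=\sum_{l\ge j}\pi(l)\frac{z^l}{l!^2}
\]
has PF coefficients, so its zeros are real and nonpositive. It has order at most $1/2$ and is not a polynomial. By Hadamard's factorization theorem it has infinitely many zeros, and they tend to $-\infty$.

On the other hand, with $J(z)=\sum_{l\ge0}z^l/l!^2$,
\[
\phi(z)=\pi\Bigl(z\frac{d}{dz}\Bigr)J(z)-\sum_{l<j}\pi(l)\frac{z^l}{l!^2}.
\]
The value $J(-t^2)$ is the mean of $\cos(2t\sin\theta)$ over $\theta$, so each of its derivatives in $t$ is bounded on the real line. The first term is therefore $O(|z|^{(n-4)/2})$ as $z\to-\infty$. Since $\pi$ has at most $n-4$ roots, the second term is a polynomial of degree at least $j-1-(n-4)=n+3$. Hence $|\phi(z)|\to\infty$ as $z\to-\infty$, a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

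Stretching preserves each of the following properties: $P$ is a forest, $P$ is series-parallel, and $\widehat P$ is a lattice. Theorems~\ref{thm:main} and~\ref{thm:converse} therefore combine into equivalences.

\subsection{Forests}

\begin{cor}\label{cor:forest}
For a forest $P$, the following are equivalent.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $P$ has no induced $\N$.
\item $E_{P'}^{(\s)}$ has only real roots for all stretchings $P'$ of $P$, all labelings and all $\s$.
\item $E_{P'}^{(\s)}$ has only real roots for all naturally labeled stretchings $P'$ of $P$ and all $\s$.
\end{enumerate}
\end{cor}

\begin{proof}
A forest has no pentagon, and it is the proper part of a lattice by the proof of Theorem~\ref{thm:lex}. So (a) implies (b) by Theorem~\ref{thm:main}. Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{thm:converse}(i).
\end{proof}

The theorem of Savage and Visontai is statement (c) for a one-element poset $P$.

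\subsection{Ordinal sums}

Taking $P$ to be a chain in Theorem~\ref{thm:lex} gives the following.

\begin{cor}
Let $Q=Q_1\oplus\dots\oplus Q_n$ be naturally labeled, with $\s$ constant on each $Q_i$. If each $A_{Q_i}$ has only real roots, then so does $E_Q^{(\s)}$.
\end{cor}

When the $Q_i$ are antichains, this is the naturally labeled case of the theorem of Br\"and\'en and Leander \cite{BL}.

\subsection{The Neggers--Stanley conjecture for lattices}

When $\s=1$ no pentagon is heavy. Theorems~\ref{thm:main} and~\ref{thm:converse}(ii) then give the second classification.

\begin{cor}\label{cor:lattice}
Let $\widehat P$ be a lattice. Then $A_{P'}$ has only real roots for every labeling of every stretching $P'$ of $P$ if and only if $P$ is series-parallel.
\end{cor}

A common strengthening of Corollaries~\ref{cor:forest} and~\ref{cor:lattice} would follow from a positive answer to the next question, which we leave open.

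\begin{question}\label{q:open}
Does Theorem~\ref{thm:main} hold when $P$ has heavy pentagons?
\end{question}

The hypothesis on pentagons enters only in the last paragraph of the proof of Theorem~\ref{thm:pieces}. It would be enough to prove $\Delta\ge0$ there when every cut element of $K$ has weight greater than $1$.

\section{Geometric consequences}\label{sec:geometry}

By Newton's inequalities, the lecture hall order polytopes covered by Theorems~\ref{thm:main} and~\ref{thm:lex} have log-concave, and hence unimodal, $h^*$-vectors.

Theorem~\ref{thm:main} also says more about the lecture hall simplex
\[
\mathcal P_n^{(\s)}=\{\lambda\in\mathbb R^n: 0\le\lambda_1/s_1\le\dots\le\lambda_n/s_n\le1\}.
\]
Jochemko and Menon \cite{JM} encoded weighted lattice point counts by enlarging the poset, and so proved real-rootedness for weights that are monomials in the coordinates $\lambda_i$. Since our posets may contain cycles, their method now gives monomials in the barycentric coordinates. For $\lambda\in m\mathcal P_n^{(\s)}$, set $\lambda_0/s_0=0$ and $\lambda_{n+1}/s_{n+1}=m$.

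\begin{cor}
Let $a_0,\dots,a_n$ be nonnegative integers, and let $d=n+a_0+\dots+a_n$. For every $\s$, the polynomial $h$ defined by
\[
\sum_{m\ge0}x^m\sum_{\lambda\in m\mathcal P_n^{(\s)}\cap\ZZ^n}\ \prod_{i=0}^n
\Bigl(\frac{\lambda_{i+1}}{s_{i+1}}-\frac{\lambda_i}{s_i}\Bigr)^{a_i}
=\frac{h(x)}{(1-x)^{d+1}}
\]
has only real roots.
\end{cor}

\begin{proof}
Let $P=C_0\oplus p_1\oplus C_1\oplus\dots\oplus p_n\oplus C_n$, naturally labeled, where $C_i$ is an antichain of $a_i$ elements. Give $p_i$ the weight $s_i$, and give all other elements a weight $k$ divisible by every $s_i$. Then $\widehat P$ is a series-parallel lattice and $P$ has no pentagon, so its Eulerian polynomial $E_k$ has only real roots by Theorem~\ref{thm:main}.

Given $\lambda$, each element of $C_i$ has $k(\lambda_{i+1}/s_{i+1}-\lambda_i/s_i)+1$ possible values. Hence $k^{n-d}E_k\to h$ coefficientwise as $k\to\infty$. These polynomials have degree at most $d$, and $h\ne0$, so $h$ has only real roots by Hurwitz's theorem.
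\end{proof}

The case $a_0=\dots=a_n=0$ is again the theorem of \cite{SV}.

\end{document}
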